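\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\si}{\sigma}
\newcommand{\step}[2]{\medskip\noindent{\em Step} #1: {\em #2}.\par\smallskip\noindent}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{Quadrangular algebras and structurable algebras\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boelaert and De Medts showed that an anisotropic quadrangular algebra of characteristic not $2$ or $3$ carries a structurable division algebra of skew-dimension one. They asked whether this algebra determines the quadrangular algebra up to isotopy.

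We extend their theorem to all characteristics and to isotropic quadrangular algebras. Any element of non-zero discriminant can serve as the identity, and the product is given by a closed formula. For the exceptional types we describe the result by an exterior square and a Pfaffian. We then answer their question: the anisotropic quadrangular algebra is determined, with exactly four exceptions, which occur in dimensions $4$, $8$ and $16$.
\end{abstract}

\noindent{\tt MSC-2020}: 17A30, 17A40, 17C40, 20G41, 51E12

\noindent{\tt keywords}: Moufang quadrangles, quadrangular algebras, structurable algebras, hermitian cubic norm structures

\section{Introduction}

Quadrangular algebras grew out of the classification of Moufang polygons by Tits and Weiss \cite{TW}. Weiss \cite{W} introduced them to coordinatize the exceptional Moufang quadrangles, and M\"uhlherr and Weiss \cite{MW1} later dropped the anisotropy conditions in order to treat Tits quadrangles.

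In 2012, Boelaert and De Medts \cite{BD} connected these objects with the structurable algebras of Allison \cite{A}. Their main result \cite[Theorem 5.1]{BD} makes the module $X$ of an anisotropic quadrangular algebra into a structurable division algebra of skew-dimension one, whose norm and inverse are those that appear in the quadrangle. The proof passes through Freudenthal triple systems and excludes the characteristics $2$ and $3$. They left open whether the quadrangular algebra can be recovered from the structurable algebra \cite[Remark 5.7]{BD}.

Much has since been learned about both kinds of structure. Structurable algebras of skew-dimension one are described by \emph{hermitian cubic norm structures} \cite{AFY,D}. M\"uhlherr and Weiss \cite{MW2} studied Freudenthal's quartic form in arbitrary characteristic. De Medts and Meulewaeter \cite{DM} found Lie algebras that are parametrized both by a cubic norm structure and by a quadrangular algebra. The work closest to ours is that of Smet \cite{S1,S2}, who defined hermitian cubic norm structures and their quartic norms over all rings, and matched the finite-dimensional division structures with certain algebraic groups of rank one. For an exceptional Moufang quadrangle of type $E_6$, $E_7$ or $E_8$, his theorem already gives the existence of such a structure for the non-abelian residue, by way of its Tits index.

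We construct the structure directly from the axioms of a quadrangular algebra, and we prove the formulas of \cite{BD} in every characteristic; see Theorem~\ref{th:main}. The construction uses no classification. It applies to isotropic, degenerate and infinite-dimensional quadrangular algebras, provided that there is one element of non-zero discriminant. In the anisotropic case this only excludes the algebras with abelian root groups, such as those of type $F_4$, and for these the conclusion is false.

For the types $E_6$, $E_7$ and $E_8$, Theorem~\ref{th:exc} gives a model valid in all characteristics, as a counterpart of the Cayley--Dickson model in \cite[Theorem 7.1]{BD}. Finally, Theorem~\ref{th:rigid} settles the recovery question in all characteristics. In particular, an anisotropic quadrangular algebra with $\dim_KX>16$ is always determined up to isotopy.

\subsubsection*{Organization of the paper}

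Section~\ref{se:prelim} contains the definitions and some basic identities. The main construction is carried out in section~\ref{se:main}. Section~\ref{se:exc} deals with the exceptional types, and section~\ref{se:rigid} with the recovery question.

\section{Quadrangular algebras and hermitian cubic norm structures}\label{se:prelim}

Throughout, $K$ is an arbitrary field.

\subsection{Quadrangular algebras}

Let $q$ be a quadratic form on a $K$-vector space $L$, with polar form $f$ and base point $1$. We assume that $q$ is anisotropic on the radical of $f$. Put $v^\si=f(v,1)1-v$, and define $u\wedge w\in\End(L)$ by
\[ (u\wedge w)v=f(w,v)u-f(u,v)w . \]
For $C,C'\in\End(L)$, we write $C\equiv C'$ if $C-C'$ is a scalar. We call $C$ \emph{alternating} if $f(Cv,v)=0$ for all $v$.

We state the axioms of \cite{W,MW1} in operator form. The notation $x\cdot Cv$ always means $x\cdot(Cv)$.

\begin{definition}
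Let $X\neq0$ be a vector space with bilinear maps $X\times L\to X\colon(x,v)\mapsto x\cdot v=xv$ and $h\colon X\times X\to L$, and with a map $X\to\End(L)\colon x\mapsto\theta_x$. Put
\[ \pi(x)=\theta_x1,\qquad \langle x,y\rangle=f(h(x,y),1),\qquad B(x,y)v=h(x,yv). \]
Then $\Omega=(K,L,q,1,X,\cdot,h,\theta)$ is a \emph{quadrangular algebra} if there are $K$-valued functions $g$ and $\phi$ such that the following hold identically:
\begin{compactitem}
\item[(A)] $x1=x$ and $(xv)v^\si=q(v)x$;
\item[(B)] $B(x,y)-B(y,x)=\langle x,y\rangle$ and $\langle xv,y\rangle=f(h(x,y),v)$;
\item[(C)] $\theta_{tx}=t^2\theta_x$ and $\theta_{x+y}=\theta_x+\theta_y+B(x,y)-g(x,y)$;
\item[(C$'$)] $\si\theta_{xv}\si=q(v)\theta_x+v\wedge\theta_xv+\phi(x,v)$;
\item[(D)] $x\cdot\theta_xv=(x\pi(x))v$.
\end{compactitem}
It is \emph{anisotropic} if $q$ is anisotropic and $\pi(x)\notin K1$ for all $x\ne0$. Its \emph{root group} is $S=X\times K$ with product $(x,t)(y,t')=(x+y,\,t+t'+g(y,x))$.
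\end{definition}

We will use the notation
\begin{gather*}
Q(x)=f(\pi(x),1),\qquad n(x)=q(\pi(x)),\qquad \Delta(x)=Q(x)^2-4n(x),\\
W(x,y,z)=xh(y,z)+yh(x,z)+zh(y,x).
\end{gather*}
Thus $\Delta(x)$ is the discriminant of the polynomial $q(\pi(x)+t)$. We call $x$ \emph{regular} if $\Delta(x)\neq0$.

The axioms are preserved when $h$ and $\theta$ are multiplied by a common non-zero scalar. They are also preserved by a \emph{shift} $\theta_x\mapsto\theta_x+\omega(x)$, where $\omega\colon X\to K$ satisfies $\omega(tx)=t^2\omega(x)$. A shift leaves $\Delta$ unchanged and only reparametrizes $S$.

After a shift, $\pi$ takes its values in a complement of $K1$, and then $\theta$ is a quadratic map. All axioms except (D) have degree at most two in each variable, so they persist under field extensions. The cubic axiom (D) persists if $|K|>2$. \emph{If $|K|=2$, we include its persistence in the definition.} This is no restriction for anisotropic $\Omega$, because then $L$ is a field and $\theta_xv=\pi(x)v$. Linearizing (A) and (D) gives
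\begin{align}
(xv)w^\si+(xw)v^\si&=f(v,w)x,\label{eq:cl}\\
y\cdot\theta_xv+x\cdot B(y,x)v&=(y\pi(x)+xh(y,x))v,\label{eq:D2}\\
x\cdot B(y,z)v+y\cdot B(x,z)v+z\cdot B(y,x)v&=W(x,y,z)v.\label{eq:D3}
\end{align}

For anisotropic algebras, the following identities essentially go back to \cite[Chapters 3 and 4]{W}. We prove them under our weaker hypothesis.

\begin{lemma}\label{le:id}
Suppose that $\Omega$ has a regular element. Then:
\begin{compactenum}[\rm(i)]
\item $\langle\,,\rangle$ is alternating, $\langle xv,y\rangle=\langle x,yv^\si\rangle$, $f(B(x,y)v,w)=\langle xw,yv\rangle$ and $f(B(x,y)v,v)=\langle x,y\rangle q(v)$;
\item $f(\theta_xv,v)=Q(x)q(v)$, so $Q(x)-\theta_x$ is adjoint to $\theta_x$;
\item $B(x,x)=2\theta_x-Q(x)$ and $\langle x,x\pi(x)\rangle=\Delta(x)$;
\item $(Q(x)-\theta_x)\theta_x=n(x)$, and $f$ is non-degenerate;
\item if $v\ne0$, $q(v)=f(v,w)=0$ and $v\wedge w\equiv0$, then $w\in Kv$.
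\end{compactenum}
\end{lemma}

\begin{proof}
By (B), $\langle x,x\rangle=0$ and $h(y,x)=-h(x,y)^\si$. Now (i) follows from (A) and (B). Note that $f\neq0$: in characteristic $2$, a regular element $a$ has $f(\pi(a),1)\ne0$.

Put $\kappa_x(w)=f(\theta_xw,w)-Q(x)q(w)$. This is additive in $x$, by (C) and (i). Axiom (C$'$) gives $Q(xv)=q(v)Q(x)+2\phi(x,v)$ and $\kappa_{xv}(w^\si)=q(v)\kappa_x(w)$. Polarizing in $v$, we get $f(v,v')\kappa_x=0$, which proves (ii).

By (C), $B(x,x)=2\theta_x+g(x,x)$. If $\Char K\ne2$, then (i) and (ii) give $g(x,x)=-Q(x)$. If $\Char K=2$, then $Q$ has polar form $\langle\,,\rangle$. Polarizing $Q(xv)=q(v)Q(x)$ yields $\langle xw,xv\rangle=Q(x)f(v,w)$, with the same conclusion. Next, $B(x,x\pi(x))=B(x,x)\theta_x$ by (D), so (i) and (ii) give
\[ \langle x,x\pi(x)\rangle q(v)=Q(x)^2q(v)-4q(\theta_xv). \]
Taking $v=1$ completes the proof of (iii).

If $v\neq0$ were in the radical of $f$, then $Xv=X$ by (A), and $\langle Xv,X\rangle=0$ by (B). This contradicts (iii).

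If $\Char K\neq2$, the last display shows that $q(\theta_xv)=n(x)q(v)$. If $\Char K=2$ and $x$ is regular, we obtain the same identity by applying $Q$ to (D). It then holds for all $x$, by Zariski density over an algebraic closure. Polarizing it gives (iv).

In (v), the scalar $v\wedge w$ kills $v$, so it is zero. Now apply it to a vector that is not orthogonal to $v$.
\end{proof}

\begin{remark}\label{rem:reg}
Let $\Omega$ be anisotropic. If $\Char K\ne2$, every $x\ne0$ is regular, since $\Delta(x)=-4q(\pi(x)-\frac12Q(x))$. If $\Char K=2$, then $\Delta=Q^2$ and $Q$ has polar form $\langle\,,\rangle$. Hence, by Lemma~\ref{le:id}(iii), a regular element exists if and only if $\langle\,,\rangle\neq0$, that is, if and only if $S$ is non-abelian. This includes the types $E_6$, $E_7$ and $E_8$ in every characteristic.
\end{remark}

\subsection{Hermitian cubic norm structures}

Let $E/K$ be a quadratic \'etale algebra with conjugation $k\mapsto\bar k$.

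\begin{definition}[{\cite{S1}, \cite[Section 2]{S2}}]\label{def:hcns}
A \emph{hermitian cubic norm structure} over $E/K$ consists of an $E$-module $J$, a cubic form $N\colon J\to E$, a hermitian form $T$, and a $K$-quadratic map $\sharp\colon J\to J$ such that $(kj)^\sharp=\bar k^2j^\sharp$, whose polarization $\times$ is conjugate-linear in both variables. The following must hold in all scalar extensions:
\begin{compactenum}[(1)]
\item $N(i+j)=N(i)+T(j,i^\sharp)+T(i,j^\sharp)+N(j)$;
\item $j^{\sharp\sharp}=N(j)j$;
\item $(j^\sharp\times i)\times j=\overline{N(j)}\,i+T(i,j)j^\sharp$;
\item $N(T(j,i)j-j^\sharp\times i)=N(j)^2\overline{N(i)}$.
\end{compactenum}
Isomorphisms are allowed to be semilinear with respect to a $K$-isomorphism of the \'etale algebras.
\end{definition}

The associated \emph{structurable algebra} is $E\oplus J$, with
\[ (k,j)\star(k',j')=\bigl(kk'+T(j,j'),\ kj'+\bar k'j+j\times j'\bigr),\qquad \overline{(k,j)}=(\bar k,j). \]
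The operators $V_{x,y}z=(x\star\bar y)\star z+(z\star\bar y)\star x-(z\star\bar x)\star y$ satisfy
\begin{equation}\label{eq:str}
[V_{x,y},V_{z,w}]=V_{V_{x,y}z,\,w}-V_{z,\,V_{y,x}w}
\end{equation}
in every characteristic; see \cite{S1} and \cite[Section 3.1]{S2}. If $\Char K\ne2,3$, we thus have a structurable algebra of skew-dimension one in the usual sense. A \emph{conjugate inverse} of $x$ is an element $\hat x$ with $V_{x,\hat x}=V_{\hat x,x}=\mathrm{id}$. An \emph{isotopy} is a linear bijection $\psi$ such that $\psi V_{x,y}=V_{\psi x,\chi y}\psi$ for some linear bijection $\chi$.

The quartic norm is defined on the group
\[ G=\{(k,j,u)\in E\times J\times E\mid u+\bar u=k\bar k+T(j,j)\}, \]
in which the product of $(k,j,u)$ and $(k',j',u')$ is $(k+k',\,j+j',\,u+u'+k\bar k'+T(j,j'))$. It is given by
\[ \nu(k,j,u)=u\bar u-k\bar k\,T(j,j)+kN(j)+\overline{kN(j)}-T(j^\sharp,j^\sharp). \]
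Following \cite{S2}, the structure is called \emph{division} if $\nu$ vanishes only at the identity of $G$.

\section{Structurable algebras in arbitrary characteristic}\label{se:main}

This section is devoted to the following result.

\begin{theorem}\label{th:main}
Let $\Omega$ be a quadrangular algebra over an arbitrary field $K$, not necessarily anisotropic, and let $a\in X$ be regular. Put
\[ E=K[\tau]/(\tau^2-Q(a)\tau+n(a)),\qquad s=-ah(a,a). \]
Then there is a hermitian cubic norm structure $\J(\Omega,a)=(J,N,\sharp,T)$ over $E/K$ and a linear identification $X=E\oplus J$, with $a=1$ and $a\pi(a)=\tau$, such that the structurable algebra $\A(\Omega,a)=(X,\star,\bar{\ })$ has the following properties.
\begin{compactenum}[\rm(i)]
\item The element $s$ spans the trace zero elements of $E$. Moreover, $s\star s=\Delta(a)a$ and $(x\star\bar y-y\star\bar x)\star s=\langle x,y\rangle a$.
\item $V_{x,\,s\star y}\,z=xh(y,z)+yh(x,z)+zh(y,x)$. In particular, the identity of $X$ is an isotopy between any two of the algebras $\A(\Omega,a)$.
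\item There is an isomorphism $S\to G\colon(x,t)\mapsto(x,u)$ such that
\[ \nu(x,u)=-q(\pi(x)+t)/\Delta(a). \]
\item $\J(\Omega,a)$ is division if and only if $\Omega$ is anisotropic.
\item Each regular $x$ has the conjugate inverse $-\Delta(x)^{-1}\,s\star(xh(x,x))$.
\end{compactenum}
\end{theorem}

\begin{remark}
\begin{compactenum}[(i)]
\item In the setting of \cite{BD} we have $\pi(x)=\frac12h(x,x)$ and $\Delta=-4q\circ\pi$. With $s_0=s/2$ we recover the formulas $V_{x,s_0\star x}x=3x\pi(x)$ and $\hat x=s_0\star(x\pi(x))/q(\pi(x))$. By (ii), our algebras are isotopic to those of \cite[Theorem 5.4]{BD}.
\item The group $G$ is never abelian. By Remark~\ref{rem:reg}, the theorem therefore covers every anisotropic $\Omega$ for which an isomorphism $S\cong G$ is possible.
\item Parts (i) and (ii) give $\bar x=x-\Delta(a)^{-1}\langle x,a\rangle s$ and
\[ x\star y=V_{x,a}y=\Delta(a)^{-1}\bigl(xh(s,y)+sh(x,y)+yh(s,x)\bigr) \]
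whenever $\langle x,a\rangle=0$. Together with the product of $E$, this determines the algebra without extending scalars.
\end{compactenum}
\end{remark}

\subsection{The main construction}

The plan of splitting $a$ into two elements over a quadratic extension, decomposing $X$ and descending comes from \cite{F,G,BD}. The triple product used there does not suffice in small characteristic. Instead, we represent the pieces of $X$ by operators on $L$.

\begin{construction}\label{con}
Let $a\in X$ be regular.

\step{1}{Splitting $L$ and $a$}
Let $\lambda_\pm$ be the roots of $\tau^2-Q(a)\tau+n(a)$. Put $F=K(\lambda_+)$ and $d=\lambda_+-\lambda_-$, so that $d^2=\Delta(a)$. Until section~\ref{ss:descent}, we extend scalars to $F$, divide $h$ and $\theta$ by $d$, and shift so that $Q(a)=1$ and $n(a)=0$.

By Lemma~\ref{le:id}, $p_+=\theta_a$ and $p_-=1-\theta_a$ are then adjoint projections onto totally singular subspaces $L_+$ and $L_-$, and $B(a,a)=p_+-p_-$. Put $e_+=a\pi(a)$ and $e_-=a-e_+$. By (D), $e_\pm v=a\cdot p_\pm v$. Lemma~\ref{le:id}(i) and (iii) now give
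\begin{equation}\label{eq:e}
\begin{gathered}
e_\pm L_\mp=0,\qquad \langle e_-,e_+\rangle=1,\\
B(e_\pm,e_\pm)=0,\qquad B(e_-,e_+)=p_+,\qquad B(e_+,e_-)=-p_-.
\end{gathered}
\end{equation}
Exchanging the two roots exchanges the indices $+$ and $-$ and, up to a shift, replaces $(h,\theta)$ by $(-h,-\theta)$. We call this \emph{the symmetry}. Every statement below has a mirror image under it.

\step{2}{Splitting $X$}
Let $X_0$ be the orthogonal complement of $\{e_+,e_-\}$ for $\langle\,,\rangle$. By Lemma~\ref{le:id}(i), $y\in X_0$ if and only if both $B(e_\pm,y)$ are alternating. In that case $B(e_\pm,y)=B(y,e_\pm)$ kills $L_\mp$, and hence has its image in $L_\mp$. Define
\[ J_\pm=\{y\in X_0\mid B(e_\mp,y)=0,\ yL_\pm\subseteq e_\mp L\}. \]
From now on, the letters $b$ and $c$ denote elements of $J_+$ and $J_-$, respectively. Put
\[ A_b=B(e_+,b),\qquad A_c=-B(e_-,c),\qquad T(b,c)=T(c,b)=\langle c,b\rangle . \]
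These definitions respect the symmetry. If $v\in L_+$ and $bv=e_-u$ with $u\in L_-$, then applying $h(e_+,\cdot)$ shows that $u=-A_bv$. Thus
\begin{equation}\label{eq:act}
bv=-e_-\cdot A_bv\quad(v\in L_+),\qquad cv=-e_+\cdot A_cv\quad(v\in L_-).
\end{equation}
In particular $J_+\cap J_-=0$. Also, $b$ is determined by $A_b$ and the products $bv$ with $v\in L_-$, and similarly for $c$.

Let $y\in X_0$ and $z=W(e_+,e_-,y)$. By \eqref{eq:D3},
\[ zv=e_+\cdot B(e_-,y)v+e_-\cdot B(e_+,y)v+y\cdot p_+v . \]
Hence $zL_-\subseteq e_+L$ and $(y-z)L_+\subseteq e_-L$. Applying $h(e_\pm,\cdot)$ gives $B(e_+,z)=0$ and $B(e_-,z)=B(e_-,y)$. So $z\in J_-$ and $y-z\in J_+$, and we conclude that
\[ X=Fe_+\oplus J_+\oplus J_-\oplus Fe_- . \]

\step{3}{The operators $\Theta_b$}
Suppose that $y\in X$ satisfies $B(y,y)L_+=0$, and $\theta_{yv}\equiv0$ for all $v\in L_+$. By (C$'$) and Lemma~\ref{le:id}(v), $\theta_y$ preserves each line in $L_+$, so it is a scalar on $L_+$. Subtract this scalar and call the result $\Theta_y$. By Lemma~\ref{le:id}(ii) and (iii), the condition $B(y,y)L_+=0$ says that $\Theta_y$ is alternating. Since it kills $L_+$, its image lies in $L_+$.

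This applies to $y=e_-$, and its mirror image applies to $e_+$. By (C) and \eqref{eq:e}, $\theta_{e_+}+\theta_{e_-}\equiv0$. Comparing the blocks with respect to $L_+\oplus L_-$ gives $\theta_{e_\pm}\equiv0$. By (C$'$), it follows that $\theta_{e_\pm u}\equiv0$ for all $u\in L$.

By \eqref{eq:act}, the argument now applies to each $b\in J_+$, since $B(b,b')L_+=0$ for all $b,b'\in J_+$. We obtain alternating operators $\Theta_b\equiv\theta_b$ killing $L_+$, and (B) and (C) give
\[ \langle b,b'\rangle=0,\qquad \Theta_{b+b'}=\Theta_b+\Theta_{b'}+B(b,b'). \]
In the mirror image, we obtain alternating operators $\Theta_c\equiv-\theta_c$ killing $L_-$.

\step{4}{The adjoint and the cubic norm}
By \eqref{eq:D2}, there is an element $b^\sharp\in X$, quadratic in $b$, such that $b^\sharp v=-e_+\cdot\Theta_bv-b\cdot A_bv$ for all $v\in L$. Applying $h(e_\pm,\cdot)$ gives $B(e_+,b^\sharp)=0$ and $B(e_-,b^\sharp)=-\Theta_b$. Thus $b^\sharp\in J_-$, and
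\begin{equation}\label{eq:sharp}
A_{b^\sharp}=\Theta_b,\qquad b^\sharp v=-b\cdot A_bv\quad(v\in L_+).
\end{equation}
By (D), there is an element $z$ with $zv=b\cdot\Theta_bv=-e_-\cdot A_b\Theta_bv$ for all $v\in L$. Choose $v\in L_-$ and $w\in L_+$ with $f(v,w)=1$. Since $zw=e_-w=0$, equation \eqref{eq:cl} gives $z=(zv)w^\si\in Fe_-$. Define the cubic form $N$ by $z=-N(b)e_-$. The map $u\mapsto e_-u$ is injective on $L_-$ by \eqref{eq:e}, so
\begin{equation}\label{eq:N}
A_b\Theta_b=N(b)p_-,\qquad \Theta_bA_b=N(b)p_+,
\end{equation}
the second identity being the adjoint of the first. We define $c^\sharp\in J_+$ and $N(c)$ by the symmetry, and write $\times$ for the polarization of either map $\sharp$.
\end{construction}

The next lemma says that $(J_+,J_-)$ is a cubic norm pair in the sense of \cite{S1}. Put $U_bc=T(b,c)b-b^\sharp\times c$.

\begin{lemma}\label{le:pair}
The following identities and their mirror images hold in all scalar extensions:
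\begin{compactenum}[\rm(1)]
\item $N(b+b')=N(b)+T(b',b^\sharp)+T(b,b'^\sharp)+N(b')$;
\item $b^{\sharp\sharp}=N(b)b$;
\item $(b^\sharp\times c)\times b=N(b)c+T(b,c)b^\sharp$;
\item $N(U_bc)=N(b)^2N(c)$.
\end{compactenum}
\end{lemma}

\begin{proof}
The construction commutes with field extensions, so we may assume that $F$ is infinite. We abbreviate $T=T(b,c)$. By \eqref{eq:act}, $B(b,c)=-A_bA_c$ on $L_-$ and $B(c,b)=A_cA_b$ on $L_+$. So by (B),
\begin{equation}\label{eq:Bbc}
B(b,c)=A_cA_b-A_bA_c-Tp_+,\qquad B(c,b)=B(b,c)+T.
\end{equation}

(1) For $v\in L_+$, we compute $h(b',b^\sharp v)$ from \eqref{eq:sharp} and from \eqref{eq:Bbc}. This gives
\[ T(b',b^\sharp)v=\Theta_bA_{b'}v+B(b',b)A_bv. \]
The right side is the part of $\Theta_{b+b'}A_{b+b'}v=N(b+b')v$ that is linear in $b'$.

(2) For $v\in L_-$, we have $b^{\sharp\sharp}v=-b^\sharp\cdot\Theta_bv=b\cdot A_b\Theta_bv=N(b)bv$. For $v\in L_+$, we apply (C$'$) to both sides of $b^\sharp v=-b\cdot A_bv$ and find
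\[ -v\wedge\Theta_{b^\sharp}v\equiv A_bv\wedge\Theta_bA_bv=-N(b)\,v\wedge A_bv . \]
By Lemma~\ref{le:id}(v), $(\Theta_{b^\sharp}-N(b)A_b)v\in Fv\cap L_-=0$. Hence $A_{b^{\sharp\sharp}}=N(b)A_b$, and (2) follows.

(3) Let $y=b^\sharp\times c$. We polarize the mirror image of \eqref{eq:sharp}, noting that $A_y=-B(c,b^\sharp)$. Using \eqref{eq:sharp} and \eqref{eq:Bbc}, we get
\begin{equation}\label{eq:y}
yv=-c\cdot\Theta_bv+b\cdot A_bA_cv\quad(v\in L_-),\qquad A_y=TA_b-A_bA_cA_b .
\end{equation}
Hence, for $v\in L_+$,
\[ (y\times b)v=-y\cdot A_bv-b\cdot A_yv=N(b)cv+Tb^\sharp v. \]
For $v\in L_-$,
\[ A_{y\times b}v=h(b,yv)=-(A_cA_b-T)\Theta_bv+2\Theta_bA_bA_cv=N(b)A_cv+T\Theta_bv . \]
These two formulas prove (3).

(4) Linearizing the mirror image of (2) gives
\[ (b^\sharp\times c)^\sharp=N(b)Tc+T(c^\sharp,b^\sharp)b^\sharp-N(b)\,b\times c^\sharp. \]
With (3), this yields $(U_bc)^\sharp=U_{b^\sharp}c^\sharp$, as in \cite[Section 2.1]{S1}. Applying $\sharp$ once more gives $N(U_bc)U_bc=N(b)^2N(c)U_bc$. This proves (4) unless $U_bc=0$. In that case $A_bA_cA_b=0$ by \eqref{eq:y}, so $N(b)N(c)=0$ by \eqref{eq:N}.
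\end{proof}

\subsection{The quartic norm and the $V$-operators}

Write $x=\alpha e_++b+c+\beta e_-$ as $(\alpha,b,c,\beta)$, and again let $T=T(b,c)$. By (C), we may shift $\theta$ so that
\begin{equation}\label{eq:theta}
\theta_x=\alpha\beta p_++\alpha A_b-\beta A_c+\Theta_b-\Theta_c+B(b,c).
\end{equation}
Polarizing shows that then $g(x,x')=T(b',c)-\alpha\beta'$.

\begin{lemma}\label{le:norm}
With this normalization, $Q:=Q(x)=\alpha\beta-T$, and
\begin{align*}
n(x)&=T(c^\sharp,b^\sharp)-\alpha N(b)-\beta N(c),\\
x\pi(x)&=\bigl(Q\alpha+N(c),\ \ \beta c^\sharp-b^\sharp\times c,\ \ Qc-\alpha b^\sharp+c^\sharp\times b,\ \ -N(b)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:Bbc}, the sum of $\theta_x$ and its adjoint is $\alpha\beta-T$, which gives $Q$. Let $v\in L_+$. Then $\theta_xv=v_++v_-$, where
\[ v_+=(Q+A_cA_b)v\in L_+,\qquad v_-=(\alpha A_b-\Theta_c)v\in L_- . \]
The $L_+$-component of $n(x)v=(Q-\theta_x)\theta_xv$ reads
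\begin{align*}
n(x)v&=-A_cA_bv_+-(\Theta_b-\beta A_c)v_-\\
&=\bigl(TA_cA_b-(A_cA_b)^2+\Theta_b\Theta_c-\alpha N(b)-\beta N(c)\bigr)v.
\end{align*}
By \eqref{eq:Bbc}, $h(c^\sharp,b^\sharp v)=(\Theta_b\Theta_c-T(c^\sharp,b^\sharp))v$. By \eqref{eq:sharp} and the mirror image of \eqref{eq:y}, it also equals $-A_{c^\sharp\times b}A_bv=((A_cA_b)^2-TA_cA_b)v$. This gives the formula for $n(x)$.

Let $Z$ be the asserted value of $x\pi(x)$. By \eqref{eq:act},
\[ x\cdot\theta_xv=e_+\cdot(\alpha v_+-A_cv_-)+e_-\cdot(\beta v_--A_bv_+)+(cv_++bv_-). \]
By \eqref{eq:act}--\eqref{eq:N} and \eqref{eq:y}, the three summands are
\[ (Q\alpha+N(c))e_+v,\qquad(\beta c^\sharp-b^\sharp\times c)v,\qquad(Qc-\alpha b^\sharp+c^\sharp\times b)v. \]
So $x\cdot\theta_xv=Zv$ for $v\in L_+$. The mirror images of \eqref{eq:theta} and of $Z$ are $Q-\theta_x$ and $Qx-Z$, so the same holds for $v\in L_-$. Now take $v=1$.
\end{proof}

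We give $X$ the involution $\overline{(\alpha,b,c,\beta)}=(\beta,b,c,\alpha)$ and the product
\begin{multline}\label{eq:prod}
x\star x'=\bigl(\alpha\alpha'+T(b,c'),\ \ \alpha b'+\beta'b+c\times c',\\
\alpha'c+\beta c'+b\times b',\ \ \beta\beta'+T(b',c)\bigr).
\end{multline}
Its identity is $a=e_++e_-$. Put $s_1=e_--e_+$.

\begin{lemma}\label{le:V}
We have $x\star\bar y-y\star\bar x=\langle x,y\rangle s_1$ and $V_{x,\,s_1\star y}\,z=W(x,y,z)$.
\end{lemma}

\begin{proof}
The first identity is immediate from \eqref{eq:prod}. For the second, index the coordinates of $x,y,z$ by $1,2,3$, and put $T_{ij}=T(b_i,c_j)$. By (C), $W(x,y,z)$ is the sum of $g(y,z)x+g(x,z)y+g(y,x)z$ and the full linearization of $x\pi(x)$. By Lemma~\ref{le:norm}, its second coordinate is
\begin{multline*}
\sum_{\rm cyclic}\bigl(\beta_1\,c_2\times c_3-(b_2\times b_3)\times c_1\bigr)\\
+(T_{32}-\alpha_2\beta_3)b_1+(T_{31}-\alpha_1\beta_3)b_2+(T_{12}-\alpha_2\beta_1)b_3,
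\end{multline*}
and its fourth coordinate is
\[ -T(b_1,b_2\times b_3)+\beta_1T_{32}+\beta_2T_{31}+\beta_3T_{12}-2\alpha_2\beta_1\beta_3-\alpha_1\beta_2\beta_3 . \]
On the other hand, $w=s_1\star y=(-\alpha_2,-b_2,c_2,\beta_2)$ satisfies
\begin{align*}
x\star\bar w=(&\alpha_1\beta_2+T_{12},\ -\alpha_1b_2-\alpha_2b_1+c_1\times c_2,\\
&\beta_2c_1+\beta_1c_2-b_1\times b_2,\ -\alpha_2\beta_1-T_{21}),
\end{align*}
and likewise for $z\star\bar w$. Moreover,
\begin{align*}
z\star\bar x=(&\alpha_3\beta_1+T_{31},\ \alpha_3b_1+\alpha_1b_3+c_1\times c_3,\\
&\beta_1c_3+\beta_3c_1+b_1\times b_3,\ \alpha_1\beta_3+T_{13}).
\end{align*}
We substitute these in the definition of $V_{x,w}z$. Since $T(b_1,b_2\times b_3)$ is symmetric by Lemma~\ref{le:pair}(1), we obtain the same second and fourth coordinates. The other two follow by the symmetry, which changes the sign of both $W$ and $s_1$.
\end{proof}

\subsection{Galois descent}\label{ss:descent}

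\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $E$ is a field, and identify it with $F$ by $\tau=\lambda_+$. Let $\iota$ denote the Galois action on $L\otimes E$ and $X\otimes E$. It exchanges the roots $\lambda_\pm$, so it realizes the symmetry. Hence it exchanges $L_\pm$, $e_\pm$ and $J_\pm$, and it is compatible with $A$, $\Theta$, $T$, $\sharp$ and $N$. We equip $J=J_+$ with the norm $N$, the adjoint $j\mapsto\iota(j^\sharp)$ and the hermitian form $(j,j')\mapsto T(j,\iota j')$. Lemma~\ref{le:pair} then turns into the axioms of Definition~\ref{def:hcns}. The map
\[ (k,j)\mapsto(k,\,j,\,\iota j,\,\bar k) \]
identifies $E\oplus J$ with the fixed space $X$ of $\iota$, and it carries the product of $E\oplus J$ to \eqref{eq:prod}.

If $E$ is not a field, then $F=K$ and $E=K\times K$, with $\tau=(\lambda_+,\lambda_-)$. We take $J=J_+\times J_-$, with norm $(N(b),N(c))$, adjoint $(c^\sharp,b^\sharp)$ and hermitian form $(T(b,c'),T(b',c))$. The same conclusions hold.

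In terms of the original $h$ and $\theta$, we have $a\pi(a)=\lambda_+e_++\lambda_-e_-$ and $s=ds_1$. Since we divided $h$ by $d$, parts (i) and (ii) follow from Lemma~\ref{le:V}.

For (iii), let $(x,t)\in S$. The operator $d^{-1}(\theta_x+t)$, formed with the original $\theta$, equals \eqref{eq:theta} plus a scalar $r\in F$. Put $u_+=\alpha\beta+r$ and $u_-=T-r$. If $E$ is a field, the symmetry gives $\bar r=T-\alpha\beta-r$, so $\overline{u_+}=u_-$, and we set $u=u_+$. Otherwise we set $u=(u_+,u_-)$. Then $(x,t)\mapsto(x,u)$ is a bijection $S\to G$. The product of $(x,t)$ and $(x',t')$ has parameter $r+r'+T(b,c')-\alpha'\beta$, so this bijection is a homomorphism. By Lemma~\ref{le:norm},
\[ -\nu(x,u)=r^2+(\alpha\beta-T)r+T(c^\sharp,b^\sharp)-\alpha N(b)-\beta N(c)=d^{-2}q(\pi(x)+t), \]
where $\pi$ is again the original map.

If $\Omega$ is anisotropic, then (iii) shows that $\J(\Omega,a)$ is division. Conversely, suppose that it is division. Then $\pi(x)\notin K1$ for $x\neq0$. Assume that $q(v)=0$ with $v\ne0$. We have $av\ne0$, because $B(a,a)^2=\Delta(a)$. By (C$'$), the operator $\theta_{av}-\phi(a,v)$ kills $v^\si$. Lemma~\ref{le:id}(iv) then gives $q(\pi(av)-\phi(a,v))=0$, a contradiction. This proves (iv).

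Finally, let $x$ be regular, and let $\hat x$ be the element in (v). Parts (i) and (ii) for $\A(\Omega,x)$ give $W(x,-xh(x,x),z)=\Delta(x)z$. Hence $V_{x,\hat x}=\mathrm{id}$ in $\A(\Omega,a)$. By \eqref{eq:str}, each element $w'=w-V_{\hat x,x}w$ satisfies $V_{z,w'}=0$ for all $z$. Then
\[ (y\star\bar z-z\star\bar y)\star w'=V_{y,w'}z-V_{z,w'}y=0 \]
for all $y,z$. By (i) we get $s\star w'=0$, so $w'=0$. This proves (v).
\end{proof}

\section{The algebras of type $E_6$, $E_7$ and $E_8$}\label{se:exc}

We return to the notation of Construction~\ref{con}. When $E$ is a field, $H(u,w)=f(u,\iota w)$ is a non-degenerate hermitian form on $L_-$. The map $u\mapsto u+\iota u$ identifies the $K$-quadratic form $H(u,u)$ with $q$. We write $\Lambda^2H$ for the hermitian form on $\Lambda^2L_-$ given by the $2\times2$ minors of $H$.

\begin{theorem}\label{th:exc}
Let $\Omega$ be a quadrangular algebra with a regular element $a$, and suppose that $\dim_KL>4$. Then $(\dim_KL,\dim_KX)$ is $(6,8)$, $(8,16)$ or $(12,32)$. If $E$ is a field, then $\J(\Omega,a)$ is given in these three cases by
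\begin{compactenum}[\rm(i)]
\item $J=\Lambda^2L_-$, \ $T=-\Lambda^2H$, \ $N=0$ and $\sharp=0$;
\item $J=\Lambda^2L_-\perp Er$, \ $T=-\Lambda^2H$ on $\Lambda^2L_-$, \ $N(\omega+kr)=k\Pf(\omega)$;
\item $J=\Lambda^2L_-$, \ $T=-\Lambda^2H$, \ $N=\Pf$.
\end{compactenum}
Here $\Pf$ is the Pfaffian for a suitable basis of $L_-$. The form $T$ is non-degenerate, so $N$ and $T$ determine $\sharp$.
\end{theorem}

For anisotropic $\Omega$, these are the types $E_6$, $E_7$ and $E_8$. The dimensions are known from \cite{W} in that case, and from \cite{MW1} in the isotropic case under additional hypotheses. Our proof needs no non-degeneracy assumption on $h$.

We use the classical exterior algebra model for spinors \cite{C}. Write
\[ y[v_1,v_2,v_3,\dots]=(((yv_1)v_2^\si)v_3)\cdots, \]
with $\si$ applied in the even positions. By \eqref{eq:cl}, adjacent arguments satisfy the Clifford relations. Let $Y=\{y\in X\mid yL_+=0\}$. The map
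\begin{equation}\label{eq:fock}
\bigoplus_k Y\otimes\Lambda^kL_-\to X\colon\quad y\otimes(u_1\wedge\dots\wedge u_k)\mapsto y[u_1,\dots,u_k]
\end{equation}
is injective when $k$ runs over the integers of one parity. Indeed, appending a vector of $L_+$ acts as a contraction, and suitable contractions take any non-zero element of the direct sum to a non-zero element of $Y$.

Put $m=\dim L_-$ and $R=\{b\in J_+\mid A_b=0\}=J_+\cap Y$. For $u,w\in L_-$, abbreviate $[u,w]=e_-[u,w]$. We identify $\Lambda^2L_-$ with the span of these elements.

\begin{lemma}\label{le:wedge}
Let $u,w\in L_-$ and $b_0=[u,w]$.
\begin{compactenum}[\rm(i)]
\item $b_0\in J_+$, $A_{b_0}=-u\wedge w$ and $b_0^\sharp=0$.
\item $T(b_0,c)=-f(A_cu,w)$ and $c[u,w]=T(b_0,c)e_+$.
\item If $b^\sharp=0$, then $b\in R$ or $b=[u',w']$ for some $u',w'\in L_-$.
\item $m\le6$, $J_+=\Lambda^2L_-\oplus R$, and $b[u,w]=b\times b_0$ for all $b\in J_+$.
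\end{compactenum}
\end{lemma}

\begin{proof}
(i) We have $\langle e_\pm,b_0\rangle=\langle e_\pm w,e_-u\rangle=0$, so $b_0\in X_0$. For $v,z\in L_-$,
\[ f(B(e_-,b_0)v,z)=f(B(e_-z,e_-u)w^\si,v^\si)=0, \]
because $B(e_-z,e_-u)$ is a scalar by (C) and Step~3. Hence $B(e_-,b_0)=0$. For $v\in L_+$, equation \eqref{eq:cl} gives $b_0v=e_-\cdot(u\wedge w)v$. So $b_0\in J_+$ and $A_{b_0}=-u\wedge w$. Finally, $\Theta_{b_0}=0$ by (C$'$), and $b_0u=b_0w=0$. Thus $b_0^\sharp=0$ by \eqref{eq:sharp}.

(ii) We have $\langle c,b_0\rangle=\langle cw,e_-u\rangle=-f(A_cu,w)$. Moreover, $c[u,w]=-e_+[A_cu,w]=-f(A_cu,w)e_+$.

(iii) For $v,z\in L_+$, equations \eqref{eq:sharp}, \eqref{eq:cl} and \eqref{eq:act} give
\[ 0=b[A_bv,z]=f(A_bv,z)b+[A_bz,A_bv]. \]
If $A_b\ne0$, we can make the coefficient of $b$ non-zero.

(iv) For $v\in L_+$,
\[ b[u,w,v]=b\cdot(u\wedge w)v+b[v,u,w]=-b\cdot A_{b_0}v-b_0\cdot A_bv=(b\times b_0)v . \]
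So $y=b[u,w]-b\times b_0$ lies in $Y$. By (ii), $c[w_1,w_2,w_3]=0$ for all $c\in J_-$ and $w_i\in L_-$. Therefore
\[ b[u,w,w_1,w_2,w_3]=y[w_1,w_2,w_3]. \]
For $b\in\Lambda^2L_-$, the two sides have degrees $7$ and $3$ in \eqref{eq:fock}, so both vanish. Hence $m\le6$. By (i), every alternating operator that kills $L_-$ is now equal to $A_b$ for a unique $b\in\Lambda^2L_-$. Thus $J_+=\Lambda^2L_-\oplus R$.

For general $b$, the left side has components of degrees $5$ and $7$ only. So $y=0$ if $m\ge3$. If $m\le2$ and $v\in L_-$, then $b[u,w,v]=0$ and $A_{b\times b_0}v=h(b,b_0v)=0$. Hence $yL_-=0$, and again $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exc}]
We have $3\le m\le6$. By Lemma~\ref{le:wedge}(iv), $J_-$ contains the elements $e_-[u_1,\dots,u_4]$ and $r[u_1,u_2]$, for $u_i\in L_-$ and $r\in R$. By Lemma~\ref{le:wedge}(ii), if $u\in L_-$ and $c[u,L_-]=0$, then $A_cu=0$ and hence $c[u]=0$. In view of \eqref{eq:fock}, this excludes $m=5$, and it shows that $R=0$ if $m=3$.

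Lemma~\ref{le:wedge}(ii) also shows that $R\otimes\Lambda^4L_-$ embeds in $Fe_+$. So $R=0$ if $m=6$, and $\dim R\le1$ if $m=4$. In the latter case, the element $e_+[v_1,\dots,v_4]$, for a basis $(v_i)$ of $L_+$, is a non-zero element of $R$ by the mirror image of the above. Thus $J_+$, and likewise $J_-$, has dimension $3$, $7$ or $15$.

Now let $E$ be a field. Lemma~\ref{le:wedge}(ii) shows that $R$ is orthogonal to $\Lambda^2L_-$, and that
\[ T([u,w],\iota[u',w'])=H(u,w')H(w,u')-H(u,u')H(w,w'). \]
If $m=3$, every element of $J$ has the form $[u,w]$, so $\sharp=0$ and $N=0$.

Let $m\in\{4,6\}$; we argue over an algebraic closure. By \eqref{eq:N}, $N(b)=0$ whenever $A_b\colon L_+\to L_-$ is singular. So the irreducible polynomial $\Pf$ divides $N$. If $N=0$, then $\Theta=0$ by \eqref{eq:N} and density, so $J_+\times J_+\subseteq\iota R$. But this product contains $[u_1,u_2]\times[u_3,u_4]\neq0$ for independent $u_i$, and for $m=4$ it contains the $6$-dimensional space $R\times\Lambda^2L_-$. Hence $N\ne0$, which settles $m=6$.

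If $m=4$, each $\omega\in\Lambda^2L_-$ is a sum of two elements $[u,w]$, so $N(\omega)=0$ by Lemma~\ref{le:pair}(1). Thus $N(\omega+kr)=k\Pf(\omega)$ for a suitable $r\in R$. Finally, $T(r,\omega^\sharp)=\Pf(\omega)$ shows that $r$ is not in the radical of $T$.
\end{proof}

\section{Recovering the quadrangular algebra}\label{se:rigid}

We now answer the question in \cite[Remark 5.7]{BD}. For isotopy of quadrangular algebras, see \cite[Chapter 8]{W}.

\begin{theorem}\label{th:rigid}
Let $\Omega$ and $\Omega'$ be anisotropic quadrangular algebras over an arbitrary field $K$, with regular elements $a$ and $a'$, and with $\dim_KL\le\dim_KL'$. Suppose that $\J(\Omega,a)\cong\J(\Omega',a')$. If $\Char K\ne2,3$, it suffices to suppose that $\A(\Omega,a)$ and $\A(\Omega',a')$ are isotopic. Then $\Omega$ and $\Omega'$ are isotopic, unless $(\dim_KX,\dim_KL,\dim_KL')$ is one of
\[ (4,2,4),\qquad(8,4,4),\qquad(8,2,6),\qquad(16,4,8). \]
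Each of these four exceptions occurs over some field. A given hermitian cubic norm structure arises from at most three isotopy classes of anisotropic quadrangular algebras.
\end{theorem}

We need the following known facts about an anisotropic $\Omega$ for which $f$ is non-degenerate and $\dim_KL>1$.
\begin{compactenum}[(a)]
\item Either $\Omega$ is \emph{special}, or $q$ has type $E_6$, $E_7$ or $E_8$, of dimension $6$, $8$ or $12$. In the special case, $L$ is a separable quadratic extension or a quaternion division algebra with norm $q$, and $X$ is a right vector space over $L$ \cite[3.1, 3.2 and 3.14]{W}.
\item Rescaling $(h,\theta)$ and shifting $\theta$ preserve the isotopy class. In the types $E_6$, $E_7$ and $E_8$, this class is determined by the similarity class of $q$ \cite[Chapters 6 and 8]{W}.
\item The even Clifford algebra of a form of type $E_7$ is $M_4(D)\times M_4(D)$ for a quaternion division algebra $D$ \cite[Chapter 12]{TW}. In particular, the form is not similar to a Pfister form.
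\end{compactenum}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
First let $\Char K\ne2,3$, and let $\psi$ be an isotopy of the structurable algebras. The element $\psi(a)$ is regular by Remark~\ref{rem:reg}. By Theorem~\ref{th:main}(ii), we may replace $a'$ by $\psi(a)$. Then $\psi$ preserves the identity, so it is an isomorphism \cite[Remark 3.15]{BD}. It therefore respects $E=Ka+Ks$ and $J=\{x\mid x\star s=-s\star x\}$. Hence it preserves $T$ and $\times$, and also $j^\sharp=\frac12j\times j$ and $N(j)=\frac13T(j,j^\sharp)$.

So in all cases we may identify the two hermitian cubic norm structures, and hence $X$ with $X'$. Note that $E$ is a field, since $q(\pi(a)+t)$ has no root in $K$. We call a subspace of $J$ \emph{singular} if $\sharp$ vanishes on it. By Lemma~\ref{le:wedge}(iii), a singular subspace either lies in $R$, or consists of decomposable elements of $\Lambda^2L_-$.

\step{1}{Comparing $m$ and $m'$}
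If $m=1$, then $A=0$ and hence $\sharp=0$. If $m=2$, then $\ell=\Lambda^2L_-$ is a line which is a maximal singular subspace. In this case $\sharp=0$ if and only if $R=0$, that is, if and only if $\dim_KX=4$. For $m=3,4,6$, the dimension of $X$ is $8,16,32$, and $\sharp=0$ only for $m=3$. For $m=6$, no singular line is maximal, since $[u,w]$ lies in the singular subspace $[u,L_-]$. So $m<m'$ is only possible in the cases $(4,2,4)$, $(8,2,6)$ and $(16,4,8)$. From now on we assume that $m=m'$.

\step{2}{The exceptional types}
Let $m\ge3$ and $0\ne u\in L_-$. Then $M=[u,L_-]$ is singular of dimension $m-1$. Decomposing $L_-=Eu\perp u^\perp$ and using $T=-\Lambda^2H$, we find
\[ H(u,u)\,H\cong\langle1\rangle\perp(-T)|_M . \]
In the same way, $H'$ is similar to $\langle1\rangle\perp(-T)|_{M'}$ for a singular subspace $M'$ of dimension $m-1$. Since $\dim R\le1$, the space $M'$ consists of decomposable elements of $\Lambda^2L_-$.

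The planes in $L_-$ corresponding to these elements meet pairwise. So they either share a line or lie in a $3$-dimensional space. Thus either $M'=[u,L_-]$ for some $u$, or $m=4$ and $M'=\Lambda^2P$ with $\dim P=3$. (For $m=3$, every $2$-dimensional subspace has the first form.)

In the second case, write $H|_P=\langle t_1,t_2,t_3\rangle$. Then $q'$ is similar to the Pfister form $N_{E/K}\otimes\langle1,t_1t_2\rangle\otimes\langle1,t_1t_3\rangle$, contrary to (c). So the first case holds, $q$ and $q'$ are similar, and (b) applies.

\step{3}{The special types}
Let $m\le2$. We claim that $\Omega$ and $\Omega'$ are isotopic as soon as $L$ and $L'$ have the same image in $\End_K(X)$. Indeed, we can then identify the algebras $L$ and $L'$, together with their norms and their actions on $X$. Put $\mu=d'/d\in K^*$. Lemma~\ref{le:V} gives $\langle\,,\rangle'=\mu\langle\,,\rangle$, so $h'=\mu h$ by (B). Lemma~\ref{le:norm} gives $x\pi'(x)-\mu\,x\pi(x)\in Kx$, so $\theta'_x\equiv\mu\theta_x$ by (D). The claim follows from (b). It is enough to compare the two images after extending scalars to $E$.

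If $m=1$, then by \eqref{eq:act} the image is spanned by the two projections for the decomposition $(Ee_+\oplus J_-)\oplus(Ee_-\oplus J_+)$. This is the same for $\Omega$ and $\Omega'$.

If $m=2$, let $b_0=[u,w]$ span $\ell$. The operator $\rho\colon x\mapsto x[u,w]$ lies in the image of $L\otimes E\cong M_2(E)$. By Lemma~\ref{le:wedge}, it is given by
\[ e_-\mapsto b_0,\qquad b\mapsto b\times b_0,\qquad c\mapsto T(b_0,c)e_+,\qquad e_+\mapsto0 . \]
Both $\rho$ and $\iota\rho\iota$ have square zero. Moreover $\iota\rho\iota\rho(e_-)=T(b_0,\iota b_0)e_-$. This is non-zero, because $-T(b_0,\iota b_0)$ is the Gram determinant of $H$ by Lemma~\ref{le:wedge}(ii). So these two operators generate $M_2(E)$. Hence $\Omega$ and $\Omega'$ are isotopic if $\ell=\ell'$.

Suppose that $\ell'\ne\ell$. Then $\ell'\subseteq R$. For $r,r'\in R$, the elements $r^\sharp$ and $r\times r'$ lie in
\[ R^*=\{c\in J_-\mid cL_+=0\}. \]
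The map $A$ is injective on $R^*$, so $\dim R^*\le1$, and hence $\dim(r\times J_+)\le2$. On the other hand, $r\mapsto r\times b_0=r[u,w]$ is injective on $R$. Applying this to $\Omega'$ gives $\dim(\ell'\times J_+)\ge\dim J_+-1$. Therefore $2\le\dim J_+\le3$. As $\dim_KX$ is divisible by $4$, we get $\dim_KX=8$ and $\dim R=2$.

In this case $R$ is not singular, since $\ell'$ is maximal. The non-zero quadratic map $\sharp\colon R\to R^*$ vanishes on at most two lines. So there are at most three choices for $\ell'$, including $\ell$. Together with Steps~1 and~2, this gives the bound of three isotopy classes.

\step{4}{The exceptions occur}
Let $\Char K\ne2,3$. It is shown in \cite[Section 7.3]{BD}, using \cite{W67}, that the structurable algebra of type $E_6$ or $E_7$ is isotopic to that of a $4$-dimensional anisotropic pseudo-quadratic space over a quadratic extension or a quaternion algebra, respectively. This gives $(8,2,6)$ and $(16,4,8)$. The other two cases are provided by Example~\ref{ex}.
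\end{proof}

\begin{example}\label{ex}
Let $K=\mathbb Q$ and $t_1,t_2>0$. Let $L=\mathbb Q(i)\oplus j\mathbb Q(i)$ be the quaternion algebra with $j^2=-t_1$. Let $\Omega(t_1,t_2)$ be the special quadrangular algebra on $X=L^2$ with
\[ h(x,x')=2(x_1^\si ix_1'+t_2\,x_2^\si ix_2'),\qquad\theta_xv=\tfrac12h(x,x)v. \]
Write $x_1=z_0+j\bar z_1$ and $x_2=z_2+jz_3$ with $z_k\in\mathbb Q(i)$. Put $t_0=1$, $t_3=-t_1t_2$ and $y_k=t_k|z_k|^2$. From
\[ (z+jw)^\si\, i\,(z+jw)=i(|z|^2-t_1|w|^2)-2jizw \]
we obtain $\langle x,x'\rangle=4\RE\bigl(i\sum_kt_k\bar z_kz_k'\bigr)$ and
\[ q(\pi(x))=\Bigl(\sum_ky_k\Bigr)^2-4(y_1y_2+y_1y_3+y_2y_3)+8t_1t_2\RE(\bar z_0z_1z_2z_3). \]
Both forms are symmetric in the indices $1$ and $2$.

The algebra $\Omega(1,3)$ is anisotropic. Otherwise $x^\si ix=-3i$ for some $x=z+jw$. Then $zw=0$ and $|w|^2-|z|^2=3$, but $3$ is not a sum of two rational squares. Since $\Omega(3,1)$ has an equivalent quartic form, it is anisotropic as well.

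The two forms above determine the Freudenthal triple system, so the structurable algebras of $\Omega(1,3)$ and $\Omega(3,1)$ are isotopic \cite[Theorem 4.1 and Lemma 3.20]{BD}. The quadrangular algebras are not isotopic, because $(-1,-1)_{\mathbb Q}\not\cong(-1,-3)_{\mathbb Q}$. This is the case $(8,4,4)$.

Finally, restrict to $x_2=0$. The two forms become those of the special quadrangular algebra on $\mathbb Q(i)^2$ over $\mathbb Q(i)$ with $\pi(z_0,z_1)=i(y_0+y_1)$. This is the case $(4,2,4)$.
\end{example}

\end{document}
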